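# Exact local transport equations with quantum coherence and collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the Kadanoff–Baym equations for fermions and bosons, in time dependent or stationary planar backgrounds, exactly to local transport equations with positive gain and loss terms. The self-energies and their square roots must be exponentially short ranged and obey an explicit weak coupling bound. No gradient expansion is made, and the construction converges to all orders in the coupling. In the time dependent case we obtain a Lindblad-type equation for a dressed density matrix that includes particle–antiparticle coherence. In the planar case we obtain Boltzmann equations for left and right movers, coupled to Riccati equations for reflection amplitudes. These amplitudes cannot be left out: any closed local equation for the Wightman functions alone makes an error of order one within a mean free path, however weak the coupling.

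## 1. Introduction

In electroweak baryogenesis, leptogenesis and particle production after inflation, a varying background creates quantum coherence while collisions destroy it. The Kadanoff–Baym (KB) equations describe both effects, but they are nonlocal. Herranen, Kainulainen and Rahkila [1,2] observed that the free Wightman functions carry the coherence on singular shells, at $k_0=0$ in homogeneous and at $k_z=0$ in planar problems. They obtained a local density matrix equation by inserting these shells into the collision terms. This coherent quasiparticle approximation (cQPA) was later resummed and extended to flavour mixing [3,4], and it led to the local approximation of refs. [5]. These schemes are truncations, and they come without error bounds. At planar walls, self-energies have been included in a gradient expansion [6], which misses quantum reflection, and reflection has been studied with a local damping rate [7].

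Related questions have been studied for open quantum systems. Linear systems obey exact time-local equations [8], but their rates need not be positive. Equations with a weak, exponentially decaying kernel have exact local generators [9,10], again without positivity. Nathan and Rudner [11] obtained a positive equation at leading order, using a square root of the bath correlator and a small redefinition of the density matrix. Agerskov and Nathan [12] recently found exponentially accurate local equations that are not positive. They asked whether a redefinition can restore positivity beyond the leading order.

Here we show that for the KB equations with a given self-energy, which is the setting of ref. [1], exactness, locality and positivity can be had together. A short ranged change of variables removes the nonlocality completely, for an arbitrary mass profile. This answers the question of ref. [12] for linear theories, to all orders. The construction does not need a positive metric, so it also covers evolution in $z$ and scalar fields. In the planar case it gives an exact theory of reflection and tunnelling with collisions, and we prove that the closure proposed in ref. [1] cannot hold there without an additional variable. We borrow the self-consistent generator from refs. [9,10], the square root from ref. [11], and the Riccati parametrization from the theory of superconductivity [13].

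## 2. Free theory and the shell projection

Consider a fermion with a complex mass $m=m_R+im_I$,

$$\mathcal L=i\bar\psi\gamma^\mu\partial_\mu\psi-\bar\psi_Lm\psi_R-\bar\psi_Rm^*\psi_L .$$

We absorb factors of $i$ and $\gamma^0$, so that $G^<(x,y)=\langle\psi^\dagger(y)\psi(x)\rangle$ and $G^>(x,y)=\langle\psi(x)\psi^\dagger(y)\rangle$ are positive kernels. After a Fourier transform in the symmetry directions the free inverse propagator is

$$D_0=iJ\partial_u-B(u),\qquad J=J^\dagger=J^{-1},\qquad B=B^\dagger. \tag{1}$$

In the homogeneous case $u=t$, $J=1$, and $B$ is the Dirac Hamiltonian. In the planar case $u=z$, $J=\alpha_z$, and $B=\boldsymbol\alpha_\parallel\cdot\mathbf k_\parallel+\gamma^0(m_R+i\gamma^5m_I)+V-k_0$, where $V(z)$ is a potential. We use only the form (1). The matrices may have any finite size, and $B$ need only be measurable and locally bounded, so steps are allowed.

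Let $U_0(u,v)$ be the transfer matrix of $D_0\psi=0$. For constant $B$ the free correlator is $U_0(u,0)\rho\,U_0(v,0)^\dagger$. Its terms that depend on $u-v$ are the mass shells, and those that depend only on $u+v$ form the coherence shell of ref. [1]. We shall work with transfer matrices, because they remain exact in a varying background. Choose $C\ge1$ and $\beta\ge 0$ such that

$$\|U_0(u,v)\|\le Ce^{\beta|u-v|}. \tag{2}$$

One can always take $C=1$ and $\beta=\frac12\sup\|[J,B]\|$ if this is finite. It gives $\beta=0$ in the homogeneous case and $\beta=\sup(\mathbf k_\parallel^2+|m|^2)^{1/2}$ in the planar case. If the wall occupies a finite interval and the mode propagates on both sides, one may instead take $\beta=0$ with a larger $C$.

Fix $a>\beta$ and put $\Delta=a-\beta$. We call a kernel $K=K_0(u)\delta(u-v)+K(u,v)$ *short ranged* if

$$\|K\|=\sup_u\|K_0(u)\|+\int dy\,e^{a|y|}\sup_v\|K(v+y,v)\|<\infty, \tag{3}$$

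and *local* if only $K_0$ is present. Suprema ignore null sets. The norm (3) is complete, submultiplicative and invariant under $\dagger$, and it dominates the $L^2$ operator norm. Identities that involve derivatives are understood between compactly supported Lipschitz test functions.

Our basic tool replaces the integration over singular shells. Let $M$ be local, let $D_1=D_0-M$, and let $U$ be the transfer matrix of $D_1$. By Gronwall's inequality, $\|U(u,v)\|\le Ce^{b|u-v|}$ for any $b\ge\beta+C\|M\|$. If $b<a$, every short ranged kernel can be divided by $D_1$ with a local remainder:

$$K=\langle K\rangle+D_1\widetilde K, \tag{4}$$

where

$$
\begin{aligned}
\langle K\rangle(v)&=K_0(v)+\int dw\,JU(v,w)J\,K(w,v),\\
\widetilde K(u,v)&=i\Big[\theta(u-v)\int_u^\infty\! dw-\theta(v-u)\int_{-\infty}^u\!dw\Big]U(u,w)J\,K(w,v).
\end{aligned}\tag{5}
$$

Indeed, $D_1\widetilde K=K$ for $u\ne v$, and the jump of $\widetilde K$ at $u=v$ produces the term $(K_0-\langle K\rangle)\delta(u-v)$. Inserting the bound on $U$, and using $\int_0^{y}dy'\,e^{ay'+b(y-y')}\le e^{ay}/(a-b)$, we get

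$$\|\langle K\rangle\|\le C\|K\|,\qquad\|\widetilde K\|\le\frac{C\|K\|}{a-b},\qquad\|\widetilde K(u,v)\|\le C\|K\|e^{-a|u-v|}. \tag{6}$$

We call $\langle K\rangle$ the *shell projection* of $K$. For a constant homogeneous background, a translation invariant $K$ and $M=0$, it equals $\sum_\pm P_\pm K(k_0=\pm\omega)$, where $P_\pm$ are the energy projectors.

## 3. Interacting fields

With interactions the KB equations can be written as

$$DG^R=1,\qquad D=D_0-\Sigma^R,\qquad G^s=G^R\Sigma^sG^A\quad(s=<,>), \tag{7}$$

up to an initial term that we restore in section 4. Here $G^A=G^{R\dagger}$ and $i(\Sigma^R-\Sigma^{R\dagger})=\Sigma^>\pm\Sigma^<$, with the upper sign for fermions. The kernels $\Sigma^s$ are correlators of the operator that sources the field, so they are positive. We assume that they have short ranged square roots:

$$\Sigma^s=g^sg^{s\dagger},\qquad\Sigma^>\pm\Sigma^<=g\tau g^\dagger,\qquad g=(g^>,g^<),\qquad\tau=\mathrm{diag}(1,\pm1). \tag{8}$$

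Our weak coupling condition is

$$C^3\max\big(\|\Sigma^R\|,\|g\|^2\big)\le\epsilon\Delta,\qquad\epsilon\le\tfrac14 . \tag{9}$$

Physically, $\epsilon$ measures the range of the self-energy in units of the mean free path. Nothing is assumed about gradients of $B$, energy gaps or translation invariance.

A thermal bath provides an example. There $\Sigma^>+\Sigma^<=g_0g_0^\dagger$, and we can take $g^<=f_{\rm eq}^{1/2}g_0$ and $g^>=(1-f_{\rm eq})^{1/2}g_0$. The Fermi factors are analytic for $|\mathrm{Im}\,k_0|<\pi T$. For a wall moving with speed $v_w$ they are analytic for $|\mathrm{Im}\,k_z|<\pi T(1-v_w^2)^{1/2}/v_w$. If $g_0$ is analytic and falls off as $|k|^{-2}$ in a smaller strip, a shift of the Fourier contour shows that $g$ is short ranged for any $a$ below the half-width of that strip.

Our main result is the following. Constants in $O(\cdot)$ depend only on $C$.

**Theorem.** *Assume (2), (8) and (9). Then there are local matrices $c$, $\Sigma_*$, $\ell=(\ell^>,\ell^<)$ and short ranged kernels $F$, $E=(E^>,E^<)$ such that, with $D_*=D_0-\Sigma_*$,*

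$$
\begin{gathered}
D=(c^\dagger)^{-1}D_*\,c\,(1-F),\qquad g=(c^\dagger)^{-1}(\ell+D_*\,cE),\\
i(\Sigma_*-\Sigma_*^\dagger)=\Gamma^>\pm\Gamma^<,\qquad\Gamma^s\equiv\ell^s\ell^{s\dagger}\ge0 .
\end{gathered}\tag{10}
$$

*They satisfy $\|F\|\le4\epsilon/3$, $\|c-1\|=O(\epsilon)$, $\|E\|^2=O(\epsilon/\Delta)$ and $\|\Sigma_*\|,\|\Gamma^s\|=O(\epsilon\Delta)$. If two sets of data $(B,\Sigma^R,g)$ obey the assumptions with the same constants and agree within a distance $L$ of $u$, then their $\Sigma_*(u)$ and $\Gamma^s(u)$ differ by $O(\epsilon\Delta e^{-\Delta L/2})$.*

Thus $D_*$ is the inverse propagator of a strictly local theory with positive gain and loss rates, and its coefficients are fixed by the nearby background. We prove this in four steps.

*The self-consistent shell.* We first solve

$$M=\langle\Sigma^R\rangle, \tag{11}$$

where the projection is computed with $D_1=D_0-M$. On the ball $\|M\|\le\epsilon\Delta/C^2$ we may take $b=\beta+\epsilon\Delta$, so that $a-b\ge3\Delta/4$. By (6) and (9), the right side of (11) maps this ball into itself. For two elements of the ball, Duhamel's formula gives

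$$\|\delta U(v,w)\|\le C^2e^{b|v-w|}\Big|\int_w^vdx\,\|\delta M(x)\|\Big|. \tag{12}$$

The Lipschitz constant of the map is therefore at most $C^2\|\Sigma^R\|\sup_y|y|e^{-3\Delta|y|/4}\le4\epsilon/(3e)<\epsilon/2$. Hence (11) has a unique solution in the ball, and iteration converges to it geometrically.

From now on $D_1$ and $U$ refer to this solution. Put $F=\widetilde{\Sigma^R}$, $j=\langle g\rangle$ and $E=\widetilde g$. Then (4) and (6) give

$$
\begin{gathered}
D=D_1(1-F),\qquad g=j+D_1E,\\
\|F\|\le\frac{4C\|\Sigma^R\|}{3\Delta},\qquad\|E\|\le\frac{4C\|g\|}{3\Delta},\qquad\|j\|\le C\|g\|.
\end{gathered}\tag{13}
$$

*The local sum rule.* The damping in $D_1$ does not yet match the local noise $j\tau j^\dagger$. To relate them, define $Y=1-F-\frac i2E\tau(j+g)^\dagger$. Using $D-D^\dagger=ig\tau g^\dagger$ and $D_1E=g-j$, we find

$$D_1Y-Y^\dagger D_1^\dagger=ig\tau g^\dagger-\tfrac i2(g-j)\tau(g+j)^\dagger-\tfrac i2(g+j)\tau(g-j)^\dagger=ij\tau j^\dagger. \tag{14}$$

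Now divide once more, writing $Y^\dagger=Z^\dagger+D_1W^\dagger$ with $Z^\dagger=\langle Y^\dagger\rangle$. Since $\int dw\,U(v,w)Jg(w,x)=U(v,x)Jj(x)$, where $g$ includes its local part, we have $\langle g\tau E^\dagger\rangle=\langle j\tau E^\dagger\rangle$. Therefore

$$Z(v)=1-\int dx\,\big[F(v,x)+iE(v,x)\tau j(x)^\dagger\big]JU(v,x)^\dagger J, \tag{15}$$

and $\|Z-1\|\le C(\|F\|+\|E\|\|j\|)\le8\epsilon/3\le2/3$. Equation (14) becomes

$$D_1Z-Z^\dagger D_1^\dagger-ij\tau j^\dagger=-D_1(W-W^\dagger)D_1^\dagger .$$

The left side is supported on $u=v$. Away from the diagonal, the function $X(u,v)=U(0,u)\,(W-W^\dagger)(u,v)\,U(0,v)^\dagger$ therefore obeys $\partial_u\partial_vX=0$. On the half plane $u>v$ this means $X=p(u)+q(v)$. The last bound in (6) and $b<a$ show that $X\to0$ as $u\to\infty$ at fixed $v$, so $q$ is constant. They also show that $X\to0$ as $v\to-\infty$ at fixed $u$, so $X=0$. The half plane $u<v$ is treated in the same way, and $W$ has no local part. Hence $W=W^\dagger$, and

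$$D_1Z-Z^\dagger D_1^\dagger=ij\tau j^\dagger . \tag{16}$$

The matrix $JZ$ plays the role of a storage function in the theory of dissipative systems [14].

*Normalization.* Multiply both test functions in (16) by $e^{i\lambda u}$. The terms linear in $\lambda$ give $JZ=Z^\dagger J$. Introduce the derivation $\nabla X=\partial_uX+i[JB,X]$, which satisfies $D_0X=JXJD_0+iJ\nabla X$. The remaining terms of (16) are

$$iJ\nabla Z=MZ-Z^\dagger M^\dagger+ij\tau j^\dagger . \tag{17}$$

Thus $Z$ is locally Lipschitz, and $\|\nabla Z\|=O(\epsilon\Delta)$. Define $c=Z^{-1/2}$ by the binomial series in $Z-1$. Its coefficients are real, so $c^\dagger J=Jc$. Set

$$D_*=c^\dagger D_1c^{-1},\qquad\ell=c^\dagger j,\qquad\text{so that}\qquad\Sigma_*=c^\dagger Mc^{-1}-iJc\,\nabla(c^{-1}). \tag{18}$$

The first line of (10) is now (13). Since $c^{-1}=Zc$, eq. (16) gives $D_*-D_*^\dagger=i\ell\tau\ell^\dagger$, which is the second line. The bounds on $\Sigma_*$ and $\Gamma^s$ follow from (13) and (17), by applying $\nabla$ to the series for $c^{-1}$ term by term.

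*Locality of the coefficients.* Suppose that two sets of data agree when all their arguments lie in a bounded interval $I$. Let $d(v)$ be the distance from $v$ to the complement of $I$, and put $N=\sup_ve^{\Delta d(v)/2}\|\delta M(v)\|$.

For $v\notin I$ we have $\|\delta M(v)\|\le2\epsilon\Delta$. For $v\in I$, the region $w\notin I$ contributes at most $2\epsilon\Delta e^{-\Delta d(v)/2}$ to the difference of the integrals in (11). In the region $w\in I$ we use (12) and $d(x)\ge d(v)-|v-w|$. This gives

$$N\le2\epsilon\Delta+N\epsilon\Delta\sup_y|y|e^{-\Delta|y|/4}\le2\epsilon\Delta+N/e,$$

so $N\le4\epsilon\Delta$. The same splitting of the integral for $j$ gives $\delta j(v)=O(\|g\|e^{-\Delta d(v)/2})$.

When (5) is inserted in (15), $Z(v)-1$ becomes an integral over points $w,x$ on opposite sides of $v$, containing a factor $\Sigma^R(w,x)$ or $g(w,x)$. Put $y=w-x$; the integral at fixed $y$ has length $|y|$. If $w$ or $x$ lies outside $I$, then $|y|\ge d(v)$. Otherwise each variation of $U$ or $j$ costs a factor $O\big((1+\Delta|y|)e^{\Delta|y|/2}e^{-\Delta d(v)/2}\big)$. The available decay $e^{-3\Delta|y|/4}$ controls both cases, and $\delta Z(v)=O(\epsilon e^{-\Delta d(v)/2})$. Finally, by (17) and (18), $\Sigma_*$ and $\Gamma^s$ are Lipschitz functions of $M$, $j$ and $Z$ at the same point. This completes the proof.

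To first order, eqs. (17) and (18) give

$$\Sigma_*=\tfrac12(M+M^\dagger)-\tfrac i2j\tau j^\dagger+O(\epsilon^2\Delta),\qquad\Gamma^s=j^sj^{s\dagger}+O(\epsilon^2\Delta),$$

where the projections may be computed with $U_0$. For $J=1$ the rates have the form found in ref. [11]. In a constant background they sample the self-energy at $k_0=\pm\omega$, also for the coherence, in agreement with refs. [3,4].

The assumption (8) is needed only for positivity. Any nonzero Hermitian short ranged $\Sigma^s$ equals $g_+g_+^\dagger-g_-g_-^\dagger$, with $g_\pm=\frac12(\lambda\pm\Sigma^s/\lambda)$ and $\lambda^2=\|\Sigma^s\|$. The proof applies to these factors, with the extra signs included in $\tau$.

## 4. Transport equations

Let $G_*^R$ be the propagator of $D_*$, and let $G_*^s=G_*^R\Gamma^sG_*^A$. Define the short ranged kernels $\Phi=(1-F)^{-1}c^{-1}$ and $R^s=(1-F)^{-1}E^s$. For the boundary conditions specified below, eq. (10) gives $G^R=\Phi G_*^Rc^\dagger$ and $G^Rg^s=\Phi G_*^R\ell^s+R^s$. No boundary terms arise, because $E$ decays faster than $U$ grows. The physical Wightman functions are therefore

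$$G^s=\Phi G_*^s\Phi^\dagger+\big(\Phi G_*^R\ell^sR^{s\dagger}+{\rm h.c.}\big)+R^sR^{s\dagger}. \tag{19}$$

Our density matrices are $\rho^s(u)=G_*^s(u,u)$. Positivity gives $\|G_*^s(u,v)\|\le\sup\|\rho^s\|$. We also have $\|\Phi-1\|=O(\epsilon)$, $\|R^s\|=O(\|g\|/\Delta)$ and $\|R^s(u,v)\|=O(\|g\|)$. Hence

$$\|G^s(u,u)-\rho^s(u)\|=O(\epsilon)\big(1+\sup\|\rho^s\|+\sup\|G_*^R(u,v)\|\big). \tag{20}$$

This measures the size of the dressing. Equation (19) itself has no error.

Put $A=-iJ(B+\Sigma_*)$ and $\Gamma=\Gamma^>\pm\Gamma^<$, so that $AJ+JA^\dagger=-J\Gamma J$. Let $U_*$ be the transfer matrix of $\partial_u\chi=A\chi$. In both geometries the local propagator has the form

$$G_*^R(u,v)=-iU_*(u,v)\big[\theta(u-v)\Pi(v)-\theta(v-u)\bar\Pi(v)\big]J, \tag{21}$$

where $\Pi$ is a projector transported by $U_*$, and $\bar\Pi=1-\Pi$. Consequently

$$\rho^s(u)=\int_{-\infty}^u\!dv\,U_*\Pi J\Gamma^sJ\Pi^\dagger U_*^\dagger+\int_u^\infty\!dv\,U_*\bar\Pi J\Gamma^sJ\bar\Pi^\dagger U_*^\dagger, \tag{22}$$

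where $U_*=U_*(u,v)$ and the other factors are evaluated at $v$. Differentiating, we obtain the exact transport equations

$$
\begin{aligned}
\partial_u\rho^s&=A\rho^s+\rho^sA^\dagger+\Pi J\Gamma^sJ\Pi^\dagger-\bar\Pi J\Gamma^sJ\bar\Pi^\dagger,\\
\partial_u\Pi&=[A,\Pi].
\end{aligned}\tag{23}
$$

Their solution determines $G_*^R$ by (21), and $G_*^s(u,v)$ by integrating $D_*G_*^s=\Gamma^sG_*^A$ away from the diagonal. It therefore determines the full functions (19).

### 4.1 Time dependent backgrounds

Here $\Sigma^R$ is retarded. By (5), so are $F$ and $\Phi$, and $\Pi=1$. Let the interaction start at $t_0$, so that $\Sigma^R(t,t')=0$ for $t'<t_0$ and $g(t,v)=0$ for $t<t_0$. An initial state that is uncorrelated with the bath is given by matrices $\rho_0^s\ge0$ with $\rho_0^>\pm\rho_0^<=J$. It adds $G^R(t,t_0)J\rho_0^sJG^A(t_0,t')$ to (7). Equation (19) still holds if we add $U_*(t,t_0)\,c\rho_0^sc^\dagger\,U_*(t',t_0)^\dagger$ to $G_*^s$ for $t,t'\ge t_0$, with $c=c(t_0)$. This term solves the homogeneous part of (23).

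From (5) we have $F(t_0,v)=0$ and $E(t_0,v)=i\theta(t_0-v)U(t_0,v)Jj(v)$. Equations (22) and (15) then give

$$\rho^s(t_0)=c\Big[\rho_0^s+\int dv\,E^sE^{s\dagger}\Big]c^\dagger,\qquad Z(t_0)J=J+\int dv\,E\tau E^\dagger,$$

where $E=E(t_0,v)$. It follows that $\rho^>\pm\rho^<=cZJc^\dagger=J$ at $t_0$. The constant $J$ solves the corresponding combination of eqs. (23), so this sum rule holds at all later times.

For fermions, with $\rho=\rho^<$ and $\Sigma_H=\frac12(\Sigma_*+\Sigma_*^\dagger)$, the result is

$$\partial_t\rho=-i[B+\Sigma_H,\rho]+\tfrac12\{\Gamma^<,1-\rho\}-\tfrac12\{\Gamma^>,\rho\},\qquad0\le\rho\le1 . \tag{24}$$

This is the exact counterpart of the density matrix equation of ref. [1]. Since $\Gamma^s\ge0$, it is the one-body equation of a quadratic Lindblad evolution [15]. The matrix $U_*$ is a contraction forward in time, so (20) is $O(\epsilon)$ uniformly in $t$. Two solutions differ by $U_*\,\delta\rho\,U_*^\dagger$. The initial state, including its coherence, is therefore forgotten at least as fast as $\exp(-\int\gamma\,dt)$, where $\gamma(t)$ is the smallest eigenvalue of $\Gamma(t)$.

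None of our constants depends on the size of the matrices or, when $J=1$, on $B$. Homogeneity is therefore not needed. Equation (24) holds for a regularized field with an arbitrary mass $m(t,\mathbf x)$, with bounds uniform in the regulator whenever (9) is.

### 4.2 Planar backgrounds

Here we take $B$ bounded, and we assume that $D$ has a bounded inverse on $L^2$. By (10) this is equivalent to the invertibility of $D_*$. For fermions it holds whenever $\Gamma(z)\ge\gamma>0$, because then $\mathrm{Im}(\chi,D_*\chi)\ge\frac\gamma2\|\chi\|^2$, with the opposite inequality for $-D_*^\dagger$ in place of $D_*$ reversed twice, that is, $\mathrm{Im}(\chi,D_*^\dagger\chi)\le-\frac\gamma2\|\chi\|^2$.

We use the following theorem [16]. For bounded $A(z)$, the operator $\partial_z-A$ is invertible on $L^2(\mathbb R)$ if and only if the equation $\partial_z\chi=A\chi$ has an exponential dichotomy. This means that there is a projector $\Pi(z)$, transported by $U_*$, for which the kernel (21) is bounded by a decaying exponential of $|u-v|$. The range of $\Pi$ consists of the solutions that decay to the right, and the range of $\bar\Pi$ of those that decay to the left.

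Using $\partial_v(U_*JU_*^\dagger)=U_*J\Gamma JU_*^\dagger$ in (22), we find the sum rule

$$\rho^>\pm\rho^<=\Pi J\Pi^\dagger-\bar\Pi J\bar\Pi^\dagger=\Pi J+J\Pi^\dagger-J . \tag{25}$$

The Hermitian part of the propagator (21), averaged across the diagonal, is $G_H=-\frac i2(\Pi J-J\Pi^\dagger)$. In terms of it, eq. (23) reads

$$\partial_z\rho^<=\Big[-iJ(B+\Sigma_H)\rho^<+\tfrac12J(\Gamma^<\rho^>-\Gamma^>\rho^<)-iJ\Gamma^<G_H\Big]+{\rm h.c.} \tag{26}$$

The last term is the one dropped in the cQPA [4]. It vanishes in section 4.1, where $\Pi=1$, but it does not vanish in the presence of reflection.

For fermions with $\Gamma\ge\gamma>0$, the equations can be brought to Boltzmann form, following the method used for the Eilenberger equation [13]. Write $J=\mathrm{diag}(1,-1)$ in blocks. The flux obeys $\partial_z(\chi^\dagger J\chi)=-\chi^\dagger\Gamma\chi$, so it is positive on the range of $\Pi$ and negative on the range of $\bar\Pi$. The two ranges are complementary. They must therefore be graphs, $\{(x,rx)\}$ and $\{(\tilde ry,y)\}$, with $\|r\|,\|\tilde r\|<1$. These reflection amplitudes obey

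$$
\begin{aligned}
\partial_zr&=A_{21}+A_{22}r-rA_{11}-rA_{12}r,\\
\partial_z\tilde r&=A_{12}+A_{11}\tilde r-\tilde rA_{22}-\tilde rA_{21}\tilde r .
\end{aligned}\tag{27}
$$

Define

$$S_+=(1-\tilde r\tilde r^\dagger)^{-1/2}(1,-\tilde r),\qquad S_-=(1-rr^\dagger)^{-1/2}(-r,1),\qquad f_\pm=S_\pm\rho^<S_\pm^\dagger,$$

where the signs now label right and left movers. We have $S_+\bar\Pi=S_-\Pi=0$ and $S_\pm JS_\pm^\dagger=\pm1$. Equation (25) then gives $S_\pm\rho^>S_\pm^\dagger=1-f_\pm$, so $0\le f_\pm\le1$.

The null spaces of $S_\pm$ are transported by $U_*$. Hence $\partial_zS_\pm+S_\pm A=\Lambda_\pm S_\pm$ for some square matrices $\Lambda_\pm$. Differentiating the normalization gives $\Lambda_\pm=\mp\big[iH_\pm+\frac12(\gamma_\pm^>+\gamma_\pm^<)\big]$, where $H_\pm$ is Hermitian and $\gamma_\pm^s=S_\pm J\Gamma^sJS_\pm^\dagger\ge0$. Equation (23) becomes

$$\pm\partial_zf_\pm=-i[H_\pm,f_\pm]+\tfrac12\{\gamma_\pm^<,1-f_\pm\}-\tfrac12\{\gamma_\pm^>,f_\pm\}. \tag{28}$$

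One integrates $\tilde r$ and $f_+$ from the left, and $r$ and $f_-$ from the right. Equation (22) gives $S_+\rho^<S_-^\dagger=0$, so these variables determine $\rho^<$.

For one flavour and a conserved spin all blocks are numbers. Then (28) is an ordinary Boltzmann equation, although it holds exactly through steps, tunnelling regions and the Klein zone. The interference of the two directions is

$$\rho^<_{21}=\frac{(1-|\tilde r|^2)\,r\,f_++(1-|r|^2)\,\tilde r^*f_-}{|1-r\tilde r|^2}. \tag{29}$$

Where the mass vanishes, this is the weight of the $k_z=0$ shell. It is fixed by the occupation numbers and the reflection amplitudes.

## 5. Reflection with collisions

The system (23) contains one more variable than the cQPA, namely $\Pi$. We now show that it cannot be omitted, even in equilibrium. Take

$$D=i\sigma_3\partial_z+\kappa-m(z)\sigma_1,\qquad\kappa=k_0+\tfrac i2\gamma,\qquad\Sigma^<=f\gamma,\qquad\Sigma^>=(1-f)\gamma,$$

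with constants $0<f<1$ and $0<k_0<m_0$. The self-energies are already local, so $\rho^s(z)=G^s(z,z)$ and $f_\pm=f$. We compare a step on the right, $m=m_0\theta(z-L)$, with its mirror image, $m=m_0\theta(-z-L)$.

For the first step, eqs. (27) give, for $z<L$,

$$\tilde r=0,\qquad r(z)=r_0e^{-2i\kappa(z-L)},\qquad r_0=\frac{m_0}{\kappa+\sqrt{\kappa^2-m_0^2}},$$

where the root has a positive imaginary part. Note that $|r_0|\to1$ as $\gamma\to0$. For the second step, parity gives $r=0$ and $\tilde r(z)=r_0e^{2i\kappa(z+L)}$ for $z>-L$.

Choose $L$ within $\pi/k_0$ of $1/\gamma$ so that $\mu\equiv r_0e^{2i\kappa L}$ is positive. Then $\mu\to1/e$ as $\gamma\to0$. For $|z|<L$ the diagonal elements of $\rho^<$ equal $f$ in both cases, by (25), while

$$\rho_{21}^<(z)=f\mu\,e^{-2ik_0z}\times\begin{cases}e^{+\gamma z},&\text{step on the right},\\ e^{-\gamma z},&\text{step on the left}.\end{cases} \tag{30}$$

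The same formulae with $f\to1-f$ give $\rho^>$.

The two problems have the same background on $|z|<L$ and the same $\rho^<$ and $\rho^>$ at $z=0$. Yet the derivatives $\partial_z\rho^<_{21}(0)$ differ by $2\gamma f\mu$, which is as large as the collision term. The coherence decays away from the wall, and the Wightman functions at one point do not reveal on which side the wall lies.

Consider any closed first order equation for $(\rho^<,\rho^>)$, linear or not, that has unique solutions and whose coefficients depend on the background only within a distance $\lambda=o(1/\gamma)$. Started from the exact data at $z=0$, it gives the same solution for both steps up to $z=L-\lambda$. At that point the two exact values (30) differ by $f(1-e^{-2})+o(1)$. For one of the steps the error is therefore at least

$$\tfrac12(1-e^{-2})f-o(1)\approx0.43f\qquad(\gamma\to0).$$

Thus the planar closure in terms of shell weights alone fails at the leading order in the coupling. The term $\Gamma^<G_H$ in (26) supplies the missing information.

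The theorem and eqs. (19)–(23) also apply to scalar fields. With a reference frequency $\nu$, use $\psi=(\nu^{1/2}\phi,\nu^{-1/2}\partial_u\phi)$, and place the scalar self-energy, divided by $\nu$, in the upper left entry. In the homogeneous case $J=-\sigma_2$ and $B=\mathrm{diag}(\omega^2/\nu,\nu)$, so one may take $C=1$ and $\beta=\sup|\omega^2-\nu^2|/2\nu$. Parametric resonance is allowed as long as $\beta<a$. The relations $\rho^s\ge0$ and $\rho^>-\rho^<=J$ of section 4.1 express the uncertainty principle, which is thus preserved exactly. In the planar case $J=\sigma_2$ and $B=-\mathrm{diag}(p^2/\nu,\nu)$, with $p^2=k_0^2-\mathbf k_\parallel^2-m^2$. Nonrelativistic fields have $J=1$ in time, and the scalar form in $z$ with $p^2=2m(k_0-V)-\mathbf k_\parallel^2$.

Two restrictions remain. We have taken the self-energies as given, as is appropriate for a field coupled to a large bath. If they depend on the unknown correlators, our identities hold for every solution that satisfies (8) and (9), but the rates then depend on that solution. We have also assumed exponential decay. This excludes self-energies with threshold singularities on the real axis, such as one-loop expressions with undamped internal lines.
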